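# Tableau Diffusion and Sign-Free Path Integrals for Identical Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The many-body diffusion method of Lemmens, Brosens and Devreese builds the propagator of identical particles in three dimensions from four combinations of reflected and absorbed Brownian motions. For $n$ particles these describe only 4 of the $(n!)^2$ components of the wave function, and for $n\ge3$ they can miss the fermion ground state. We construct processes for all the components. Each is a reflected Brownian motion carrying a Young tableau, which is updated at collisions with explicit probabilities. For potentials invariant under separate permutations of the Cartesian components, this gives a path integral with nonnegative weights at any particle number, dimension, spin, temperature and coupling. A free time step of any length can be sampled exactly in polynomial time. The fermion ground state energy is the least Dirichlet eigenvalue in a finite family of convex cones, and for convex potentials it can be approximated in time $e^{O(\sqrt n)}$.

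## I. INTRODUCTION

This paper constructs a diffusion process for every irreducible representation of the permutation group. Products of these processes, one for each direction of space, supply the sample paths for the Feynman–Kac functional of interacting fermions or bosons. The partition function then becomes a sum of nonnegative terms.

Lemmens, Brosens and Devreese [1] described bosons and fermions on a line by Brownian motion on an ordered domain, with reflection or absorption at its boundary. They proposed that four products of these processes give the propagator in three dimensions. An erratum restricted the claim to potentials invariant under separate permutations of the $x$, $y$ and $z$ components. Following Lieb and Mattis [2], we call such potentials *separately symmetric*. Even in this class, the four products are incomplete for $n\geq3$.

Later work by the same group used these products for excited states [3], and treated other potentials for two particles of parallel spin by switching boundary conditions [4]. Reference [5] simulated closed-shell ground states in two dimensions by partial antisymmetrization, but deferred the general formalism. Harmonic fermions have since been solved without cancellations in two dimensions, by a sum over Young diagrams [6]. Polynomial-time algorithms are known for attractive lattice fermions with Kramers symmetry [7], whereas the general sign problem is NP-hard [8]. We know of no earlier sign-free path integral that covers all separately symmetric potentials at finite temperature for $n\ge3$ spinless fermions in $d\ge2$ dimensions.

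We prove the following.

1. Every symmetry type of $n$ particles on a line is described by a Markov process with absorption, the *tableau diffusion process*. A time step of any length can be sampled exactly in $O(n^5)$ operations.
2. For every separately symmetric potential, the complete propagator is a fixed linear combination of Feynman–Kac functionals of these processes. The partition function is the sum (4.6), whose terms are nonnegative. This is the main result.
3. The fermion ground state energy is given by the minimum principle (4.9). For convex potentials it can be computed in subexponential time.

The algebraic input comes from the theory of immanants. Goulden and Jackson [9] reduced sums over families of paths to products of symmetrizers. Greene [10] showed that these symmetrizers are nonnegative in Young's basis, and Stembridge [11] proved that immanants of totally positive matrices are nonnegative. Here these matrices are normalized to transition probabilities and applied to the many-body problem. Matrix-valued functionals for mixed boundary conditions [12] and Brownian particles with skew collisions [13] are related ideas.

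Section II fixes the notation and shows what the four products omit. Section III constructs the process on a line, and Section IV derives the results in $d$ dimensions.

## II. THE FEYNMAN–KAC FUNCTIONAL

### A. The configuration space

We set $\hbar$ and the mass equal to 1, and write $N=nd$. A configuration is $x=(x^1,\dots,x^d)\in\mathbb R^N$, where $x^a\in\mathbb R^n$ lists the components of all particles along axis $a$. Let $H=-\frac12\Delta+V$, with $V$ continuous and bounded below. When traces or ground states are discussed, we also assume $\int e^{-\tau V}dx<\infty$ for all $\tau>0$.

The semigroup $e^{-tH}$ has a continuous kernel $K_t(x,y)$, and [14]

$$
(e^{-tH}\psi)(x)=\mathbb E_x\Big[e^{-\int_0^tV(B_s)ds}\,\psi(B_t)\Big],\tag{2.1}
$$

where $B$ is standard Brownian motion. The Gaussian kernel of $B$, in any dimension, is denoted by $p_t$.

A permutation acts on $\mathbb R^n$ by $(wx)_i=x_{w^{-1}(i)}$. The group $G=S_n^d$ permutes the components along each axis separately. Permutations of whole particles are its elements $(w,\dots,w)$.

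Each particle has $q$ spin states. A physical wave function acquires the factor $\xi^w$ when positions and spins are permuted together, with $\xi^w=1$ for bosons and $\xi^w=\operatorname{sgn}w$ for fermions.

### B. The symmetry of the potential

The potential is separately symmetric if $V(gx)=V(x)$ for all $g\in G$. Examples are

$$
V(x)=\sum_{a=1}^d\Big[\sum_i u_a(x_i^a)+\sum_{i<j}v_a(x_i^a-x_j^a)\Big],\tag{2.2}
$$

with even functions $v_a$ of either sign. Terms that couple the axes, such as $\Phi(|x|^2)$ or $\sum_{i,j}u(x_i^1,x_j^2)$, may be added. We assume this symmetry throughout, and add other potentials in Sec. IV D.

Let $D=\{x_1<\dots<x_n\}\subset\mathbb R^n$. The part of its boundary where $x_i=x_{i+1}$ will be called wall $i$. A point of $D^d$ has $(n!)^d$ images under $G$, and particle exchange relates them in groups of $n!$. A spinless wave function therefore has $(n!)^{d-1}$ independent components on $D^d$ (compare Ref. [15]). Four scalar processes describe all of them in three dimensions only if $n=2$.

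The omitted components matter. Take $V=|x|^2/2$ and $d=3$. Each fermion process of Ref. [1] is fully antisymmetric along at least one axis, so its energy is at least $3n/2+n(n-1)/2$. The true ground state energy is of order $n^{4/3}$. Already for $n=3$ the two values are $15/2$ and $13/2$.

## III. PERMUTATIONS AND PROCESSES

In this section $d=1$. Let $R$ be a real orthogonal representation of $S_n$, and consider vector-valued functions with $F(wx)=R(w)F(x)$. They are determined by their values on $D$, where they evolve freely with the matrix kernel

$$
k_t(x,y)=\sum_{w\in S_n}p_t(x,wy)R(w).\tag{3.1}
$$

For the trivial representation this is the permanent used in Ref. [1]. For the sign representation it is the Karlin–McGregor determinant [16].

Let $s_i$ exchange $i$ and $i+1$, and define the projector $e_i=\frac12[1+R(s_i)]$. At wall $i$, the part $e_iF$ obeys a Neumann condition and $(1-e_i)F$ vanishes.

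### A. Three particles on a line

The first new case is the two-dimensional representation of $S_3$. In Young's basis,

$$
e_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad 
e_2=\frac14\begin{pmatrix}1&\sqrt3\\ \sqrt3&3\end{pmatrix}.
$$

Dividing the second component of $F$ by $\sqrt3$ turns these into

$$
Q_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad 
Q_2=\begin{pmatrix}1/4&3/4\\ 1/4&3/4\end{pmatrix}.
$$

These matrices describe a walker with two internal states. Wall 1 reflects the first state and absorbs the second. Wall 2 reflects the walker and redraws its state with probabilities $1/4$ and $3/4$. We now show that every irreducible representation has a description of this kind.

### B. Young's matrices as transition probabilities

Irreducible representations $R_\lambda$ are labelled by Young diagrams $\lambda$ with $n$ boxes. A standard tableau $T$ numbers the boxes increasingly along rows and columns. We think of the $i$th particle from the left as carrying the box numbered $i$.

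The content $c_b$ of a box $b$ is its column index minus its row index. If $a$ and $b$ are the boxes numbered $i$ and $i+1$, put $r=c_b-c_a$. Young's orthogonal form [17] states that, in an orthonormal basis $\{v_T\}$,

$$
R_\lambda(s_i)v_T=r^{-1}v_T+\sqrt{1-r^{-2}}\;v_{s_iT}.\tag{3.2}
$$

Here $r=1$ if the two boxes share a row, and $r=-1$ if they share a column. Otherwise $|r|\ge2$, and the tableau $s_iT$, with $i$ and $i+1$ exchanged, is standard.

Define

$$
\mu(T)=\prod\Big(1+\frac1{c_b-c_a}\Big).\tag{3.3}
$$

The product runs over the pairs of boxes of which one lies strictly above and strictly to the right of the other, with $a$ the box that comes first in $T$. Such pairs have $|c_b-c_a|\geq2$, so $\mu(T)>0$. An exchange changes one factor, and $\mu(s_iT)/\mu(T)=(1-1/r)/(1+1/r)$.

The rescaled projectors $Q_i(T,T')=\mu(T)^{-1/2}(e_i)_{TT'}\,\mu(T')^{1/2}$ therefore have the entries

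$$
Q_i(T,T)=\frac12\Big(1+\frac1r\Big),\qquad 
Q_i(T,s_iT)=\frac12\Big(1-\frac1r\Big),\tag{3.4}
$$

where the second is present only if $s_iT$ is standard. All entries are nonnegative. Each row sums to 1, except that it vanishes when $r=-1$.

We also need the average $e(I)$ of $R_\lambda$ over all permutations of an interval $I$ of $k$ consecutive numbers, and its rescaled form $Q_I$. Fix $T$, and let $\theta$ be the set of boxes numbered by $I$. The standard tableaux that agree with $T$ outside $\theta$ span a subspace invariant under these permutations. Any two of them are connected by exchanges of consecutive numbers through standard tableaux.

By (3.4), a vector $\phi$ in this subspace is invariant exactly when $\phi/\sqrt\mu$ is constant and vanishes on every tableau in which two consecutive numbers of $I$ share a column. If two boxes of $\theta$ share a column, such a tableau exists, and the row $Q_I(T,\cdot)$ vanishes. Otherwise $e(I)$ projects on $\sqrt\mu$, so $Q_I(T,\cdot)$ is the probability distribution proportional to $\mu$. Explicitly,

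$$
Q_I(T,T')=\frac1{k!}\prod_{\substack{a,b\in\theta\\ a\text{ before }b\text{ in }T'}}\Big(1+\frac1{c_b-c_a}\Big).\tag{3.5}
$$

To verify (3.5), note that the contents in $\theta$ are now distinct. The product differs from $\mu(T')$ by factors independent of $T'$. It vanishes for nonstandard orderings, since these reverse two neighbors in a row. Its sum over all orderings is $k!$, by induction from

$$
\sum_{a\in\theta}\ \prod_{b\in\theta\setminus\{a\}}\Big(1+\frac1{c_b-c_a}\Big)=|\theta|.\tag{3.6}
$$

This identity follows by expanding $\prod_{b}[1+1/(c_b-z)]$ in partial fractions and comparing the terms of order $1/z$ at infinity.

The summands of (3.6), divided by $|\theta|$, are the probabilities for choosing the first box. Repeating this choice with the remaining boxes samples $Q_I$ in $O(k^3)$ operations.

### C. The tableau diffusion process

Start a Brownian motion $B$ in $D$, and let $X_t$ be $B_t$ with its components sorted. This is the reflected, or boson, process of Ref. [1]. Off the walls we can write $B_t=w_tX_t$ with a unique permutation $w_t$.

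Let $\tau_1$ be the first time at which $X$ reaches a wall, and call that wall $i_1$. Let $\tau_{j+1}$ be the first time after $\tau_j$ at which it reaches a wall $i_{j+1}\ne i_j$. Brownian motion almost surely avoids subspaces of codimension two, so $X$ never lies on two walls at once, and the $i_j$ are well defined. For the same reason the $\tau_j$ cannot accumulate at a finite time.

Suppose that $k$ of these times precede $t$. We claim that

$$
\mathbb E\,[R(w_t)\mid X]=e_{i_1}e_{i_2}\cdots e_{i_k}.\tag{3.7}
$$

Let $u_0=1$. For $0<j<k$, let $u_jD$ be the chamber containing $B$ just before $\tau_{j+1}$, and put $u_k=w_t$. Between $\tau_j$ and $\tau_{j+1}$ the path can only move between $u_{j-1}D$ and $u_{j-1}s_{i_j}D$. Hence $w_t=\sigma_1\cdots\sigma_k$, where $\sigma_j=u_{j-1}^{-1}u_j$ is either $1$ or $s_{i_j}$.

Now reflect the path after $\tau_j$ in the hyperplane that contains $B_{\tau_j}$. By the strong Markov property this preserves Wiener measure, and it does not change $X$. It multiplies $u_j,\dots,u_k$ on the left by $u_{j-1}s_{i_j}u_{j-1}^{-1}$. It therefore switches $\sigma_j$ and leaves the other factors unchanged.

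Given $X$, all $2^k$ values of $(\sigma_1,\dots,\sigma_k)$ are thus equally likely. This proves (3.7).

For $s<t$, let $Q_{s,t}$ be the ordered product of the $Q_i$ over the walls visited during $[s,t]$, with successive visits to one wall counted once. Since $Q_i^2=Q_i$, we have $Q_{s,u}=Q_{s,t}Q_{t,u}$.

Given $X$, let $T_t$ be the Markov chain with these transition matrices, where missing probability means absorption. The matrix $Q_{s,t}$ depends only on the path during $[s,t]$, so $(X_t,T_t)$ is a Markov process. We call it the tableau diffusion process. Its rule at a collision is:

> The two particles keep their boxes with probability $\frac12(1+1/r)$ and exchange them otherwise. The walker is absorbed if the tableau ceases to be standard.

Since $\mathbb E_x[R(w_t);X_t\in dy]=k_t(x,y)\,dy$, Eq. (3.7) gives the transition density

$$
\rho_t^\lambda(x,T;y,T')=\mu(T)^{-1/2}\,k_t(x,y)_{TT'}\,\mu(T')^{1/2}.\tag{3.8}
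$$

A diagram with one row always has $r=1$ and gives boson diffusion. A diagram with one column always has $r=-1$ and gives fermion diffusion.

### D. An exact time step

The number of collisions in a time step is unbounded, but a simulation need not resolve them.

For $x,y\in D$, the matrix $P_{ij}=p_t(x_i,y_j)$ is totally positive [16]. Such a matrix factorizes as

$$
P=J_1J_2\cdots J_\nu,\qquad \nu=n(n-1)+1.
$$

Each factor is either a positive diagonal matrix, or the identity plus one nonnegative entry adjacent to the diagonal. Neville elimination finds the factors in $O(n^3)$ operations [18].

Expand every $P_{ij}$ as a sum over sequences of intermediate indices. Then $p_t(x,wy)$ is a sum over families of $n$ index paths. Write such a family as $\gamma_0,\dots,\gamma_\nu$, where $\gamma_\ell\in\{1,\dots,n\}^n$ lists the indices after $\ell$ factors. Thus $\gamma_0=(1,\dots,n)$ and $\gamma_\nu=w\gamma_0$.

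Let $z_\ell$ be $\gamma_\ell$ sorted. Let $Y_\ell$ be the group of permutations that fix $z_\ell$; it permutes the intervals on which $z_\ell$ is constant.

No factor $J_\ell$ lets two paths strictly reverse their order. Hence there is a permutation $u_\ell$ with

$$
\gamma_{\ell-1}=u_\ell z_{\ell-1},\qquad \gamma_\ell=u_\ell z_\ell .
$$

It follows that the weight of a family depends only on $z=(z_\ell)$. Moreover $u_1=1$, $u_\nu=w$, and $u_{\ell+1}=u_\ell h_\ell$ with $h_\ell\in Y_\ell$.

Conversely, every choice of the $h_\ell$ gives a family with the same $z$. Each family arises from $\prod_\ell|Y_{\ell-1}\cap Y_\ell|$ choices, since $u_\ell$ is determined up to an element of $Y_{\ell-1}\cap Y_\ell$. This is the counting argument of Ref. [9].

Summing $R(w)=R(h_1)\cdots R(h_{\nu-1})$ over the $h_\ell$ and rescaling gives

$$
\rho^\lambda_t(x,\cdot\,;y,\cdot)=\sum_z\omega(z)\,Q_{Y_1}\cdots Q_{Y_{\nu-1}},\tag{3.9}
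$$

$$
\omega(z)=\prod_{\ell=1}^{\nu}\frac{|Y_\ell|}{|Y_{\ell-1}\cap Y_\ell|}\prod_{i=1}^nJ_\ell(z_{\ell-1,i},z_{\ell,i}).
$$

Here $Q_Y$ is the product of the matrices $Q_I$ over the intervals of $Y$. Once the intermediate tableaux are specified, each term of (3.9) is nonnegative and can be evaluated in $O(n^4)$ operations.

A step from $(x,T)$ is now sampled as follows.

1. Add a Gaussian increment of variance $t$ to each component of $x$, and write the result as $wy$ with $y\in D$.
2. Factorize $P$. For each $i$, draw an index path from $i$ to $w^{-1}(i)$ with probability proportional to its weight, using the partial products $J_\ell\cdots J_\nu$.
3. Sort the paths to obtain $z$, and update the tableau by $Q_{Y_1},\dots,Q_{Y_{\nu-1}}$ in turn.

The first two stages produce $(y,z)$ with density $\omega(z)$. By (3.9), the outcome has exactly the density (3.8). The cost is $O(n^5)$ real arithmetic operations for every $t$ and $\lambda$.

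## IV. MANY-BODY DIFFUSION IN $d$ DIMENSIONS

### A. The permutation symmetry

An irreducible representation of $G$ is a product $R_\Lambda=R_{\lambda^1}\otimes\dots\otimes R_{\lambda^d}$, labelled by a list $\Lambda$ of $d$ diagrams. We call $\Lambda$ a sector and write $f_\Lambda$ for its dimension.

For each spin component of a wave function, define

$$
\hat\psi_\Lambda(x)=\sqrt{f_\Lambda/|G|}\ \sum_{g\in G}\psi(gx)R_\Lambda(g)^{-1}.\tag{4.1}
$$

The orthogonality relations give $\sum_\Lambda\operatorname{tr}\hat\psi_\Lambda^\dagger\hat\psi_\Lambda(x)=\sum_g|\psi(gx)|^2$. Since $\sum_\Lambda f_\Lambda^2=|G|$, the map from $\psi$ to the restrictions of the $\hat\psi_\Lambda$ to $D^d$ is unitary.

Each column of $\hat\psi_\Lambda$ satisfies $F(gx)=R_\Lambda(g)F(x)$. Because $H$ commutes with $G$, the columns evolve separately, with the kernel

$$
K_t^\Lambda(x,y)=\sum_{g\in G}K_t(x,gy)R_\Lambda(g).\tag{4.2}
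$$

Let $H_\Lambda$ be the corresponding Hamiltonian on $L^2(D^d;R_\Lambda)$.

### B. Projection on the physical states

Replacing $\psi(x)$ by $\psi(g^{-1}x)$ multiplies $\hat\psi_\Lambda$ on the right by $R_\Lambda(g)^{-1}$. The statistics therefore constrains only the column index and the spins.

Let $\mathcal M_\Lambda$ be the subspace of $R_\Lambda\otimes(\mathbb C^q)^{\otimes n}$ on which particle permutations act as $\xi^w$. Then

$$
\mathcal H_{\rm phys}\cong\bigoplus_\Lambda\mathcal M_\Lambda\otimes L^2(D^d;R_\Lambda),\qquad 
H\cong\bigoplus_\Lambda 1\otimes H_\Lambda .\tag{4.3}
$$

The multiplicity $m(\Lambda)=\dim\mathcal M_\Lambda$ is a nonnegative integer, given by the characters $\chi^\lambda$:

$$
m(\Lambda)=\frac1{n!}\sum_{w\in S_n}\xi^w\,q^{\operatorname{cyc}(w)}\prod_{a=1}^d\chi^{\lambda^a}(w).\tag{4.4}
$$

Here $\operatorname{cyc}(w)$ is the number of cycles of $w$.

For spinless fermions in two dimensions, $m=1$ if $\lambda^2$ is the transpose of $\lambda^1$, and $m=0$ otherwise. In three dimensions $m$ is a Kronecker coefficient. There are at most $e^{\pi\sqrt{2n/3}}$ diagrams. For fixed $d$ and $q$, the Murnaghan–Nakayama recursion [17] therefore gives all multiplicities in $e^{O(\sqrt n)}$ operations. They depend neither on the potential nor on the temperature.

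The processes of Ref. [1] are the sectors made only of single rows and single columns. For three spinless fermions in three dimensions there are seven more, each with $m=1$. Six have the diagram $(2,1)$ along two axes, and one has it along all three. The count of components is $4+6\cdot4+8=36$, as required.

### C. The Feynman–Kac functional

Run $d$ independent tableau diffusions with shapes $\lambda^1,\dots,\lambda^d$. From now on $X$ and $T$ denote the lists of their positions and tableaux, and $\mu$ is the product of their weights.

Separate symmetry gives $V(B_s)=V(X_s)$. The exponential in (2.1) is thus unaffected by conditioning on $X$, and (3.7) applies along each axis. We obtain

$$
K_t^\Lambda(x,y)_{TT'}=\sqrt{\frac{\mu(T)}{\mu(T')}}\;
\mathbb E^\Lambda_{x,T}\Big[e^{-\int_0^tV(X_s)ds}\,\delta(X_t-y)\,\delta_{T_t,T'}\Big]\ \ge 0,\tag{4.5}
$$

where absorbed walkers contribute zero.

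These functionals determine the propagator everywhere, since inversion of (4.2) gives

$$
K_t(x,gy)=\frac1{|G|}\sum_\Lambda f_\Lambda\operatorname{tr}\big[K_t^\Lambda(x,y)R_\Lambda(g)^{-1}\big].
$$

The physical propagator is obtained from this by the usual projection. Its sign changes come entirely from coefficients that are independent of $t$ and $V$.

In the partition function, the factors $\mu$ cancel around a closed path. Equations (4.3) and (4.5) give the main result:

$$
\boxed{\;Z(\beta)=\sum_\Lambda m(\Lambda)\sum_T\int_{D^d}dx\ 
\mathbb E^\Lambda_{x,T}\Big[e^{-\int_0^\beta V(X_s)ds}\,\delta(X_\beta-x)\,\delta_{T_\beta,T}\Big].\;}\tag{4.6}
$$

Every term is nonnegative. Bosons and fermions use the same processes and differ only in $m(\Lambda)$. Inserting separately symmetric observables into (4.6) expresses their thermal averages and imaginary-time correlations as expectations in a probability measure.

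The same holds after time slicing. Put $\tau=\beta/M$ and $x_{M+1}=x_1$. The physical trace of $(e^{-\tau V}e^{\tau\Delta/2})^M$, which is the standard primitive approximation, equals

$$
\sum_\Lambda m(\Lambda)\int_{(D^d)^M}\prod_{j=1}^Mdx_j\,e^{-\tau V(x_j)}\ 
\prod_{a=1}^d\operatorname{tr}\prod_{j=1}^M\rho_\tau^{\lambda^a}(x_j^a,x_{j+1}^a).\tag{4.7}
$$

Here $\rho_\tau^\lambda$ is read as a matrix in the tableaux. Substituting (3.9) gives a sum over configurations with nonnegative weights. Given the multiplicity, one weight costs $O(dMn^4)$ operations and $M$ evaluations of $V$.

### D. Transitions between the sectors

Let $d\geq2$, and add a bounded continuous potential $U$ that is symmetric only under permutations of whole particles.

*The sectors remain uncoupled exactly when $U$ is separately symmetric.* Sufficiency was shown above. For necessity, let $\Omega_a$ be the sum of all transpositions along axis $a$. It is a scalar in each sector, so it commutes with any $U$ that preserves the sectors. This means

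$$
\sum_{g}\,[U(gx)-U(x)]\,\psi(gx)=0
$$

for every physical $\psi$, where $g$ runs over those transpositions. For generic $x$, no two of the points $gx$ are related by a particle permutation. The values $\psi(gx)$ can therefore be chosen independently, and $U(gx)=U(x)$ follows.

A general $U$ acts in (4.3) as a real symmetric matrix $\hat U(x)$ of size $\mathcal D=q^n(n!)^{d-1}$, once real orthonormal bases of the $\mathcal M_\Lambda$ are chosen. Its eigenvalues are among the values $U(gx)$. The Dyson series in $\hat U$ gives an exact path integral, with jumps between the processes (4.5).

Signs can arise only at these jumps. They are absent if the off-diagonal entries of $\hat U$ are nonpositive, which extends the criterion of Ref. [4] to all $n$.

In general, let $|\hat U|$ be the matrix of absolute values of the entries. Its operator norm is at most its Frobenius norm, and hence at most $\sqrt{\mathcal D}\,\|U\|_\infty$. The absolute weights in the Dyson series sum to

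$$
\operatorname{Tr}e^{-\beta(H-|\hat U|)}\le e^{\beta\sqrt{\mathcal D}\|U\|_\infty}Z .
$$

The true partition function is at least $e^{-\beta\|U\|_\infty}Z$. The average sign is therefore at least $\exp[-\beta(1+\sqrt{\mathcal D})\|U\|_\infty]$. At fixed $n$, its decay rate vanishes with the part of the potential that breaks separate symmetry.

### E. The fermion ground state

For the lowest energy the tableaux can be eliminated. Let $E(\Lambda)$ be the lowest eigenvalue of $H_\Lambda$.

Label the components along axis $a$ by the boxes of $\lambda^a$. Let $C_\Lambda$ be the convex cone on which they increase down each column. Let $\mathcal A_\Lambda$ be the space of functions antisymmetric within each column. By odd reflection, $H$ on $\mathcal A_\Lambda$ is the Dirichlet problem on $C_\Lambda$. Call its lowest eigenvalue $E_{\rm Dir}(C_\Lambda)$.

We first recall the argument of Lieb and Mattis [2]. Write $\Gamma\preceq\Lambda$ if, along each axis, every partial sum of the row lengths of $\Gamma$ is at most that of $\Lambda$. By Young's rule [17], $\mathcal A_\Lambda$ contains states of sector $\Gamma$ exactly when $\Gamma\preceq\Lambda$. Hence $E_{\rm Dir}(C_\Lambda)=\min_{\Gamma\preceq\Lambda}E(\Gamma)$.

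The product $\Delta_\Lambda$ of the Vandermonde determinants of all the columns belongs to sector $\Lambda$ [17], and has one sign on $C_\Lambda$. The Dirichlet ground state also has one sign there, so it has a nonzero overlap with $\Delta_\Lambda e^{-|x|^2}$. Consequently

$$
E_{\rm Dir}(C_\Lambda)=E(\Lambda),\qquad E(\Lambda)\le E(\Gamma)\quad\text{if }\Gamma\preceq\Lambda.\tag{4.8}
$$

It remains to find the relevant sectors. Call a set $\mathcal S$ of $n$ cells in $\{1,\dots,n\}^d\times\{1,\dots,q\}$ a *filling* if it is closed under lowering any of the first $d$ coordinates. For $d=3$ and $q=1$, this is a plane partition.

Label the particles by the cells of $\mathcal S$, and let $\hat a$ be a unit step along axis $a$. Define the cone

$$
C_{\mathcal S}=\{x:\ x^a_u<x^a_{u+\hat a}\ \text{ whenever } u,\,u+\hat a\in\mathcal S\}.
$$

Then the fermion ground state energy is

$$
E_0=\min_{\mathcal S}E_{\rm Dir}(C_{\mathcal S}).\tag{4.9}
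$$

To prove this, use Schur–Weyl duality. It identifies $m(\Lambda)$ with the multiplicity of the $GL_n^d$ representation of highest weight $\Lambda$ in $\bigwedge^n[(\mathbb C^n)^{\otimes d}\otimes\mathbb C^q]$. The Slater basis of this space is indexed by sets of $n$ cells. The weight of a set lists its numbers of cells in the slices perpendicular to each axis.

A filling is annihilated by all raising operators, because they move a cell to a place that is already occupied. Its weight $\Lambda(\mathcal S)$ therefore has $m>0$. The column lengths of its $a$th diagram are the lengths of the lines of $\mathcal S$ parallel to axis $a$. Thus $C_{\mathcal S}$ is an image of $C_{\Lambda(\mathcal S)}$ under $G$, and (4.8) gives $E_0\le E_{\rm Dir}(C_{\mathcal S})$.

Conversely, let $\Gamma$ be a sector containing a fermion ground state. Since $m(\Gamma)>0$, some set of cells has weight $\Gamma$. Move cells one step toward the origin into empty places, as long as this is possible. The procedure ends at a filling $\mathcal S$, and it never decreases a partial sum of the slice sizes. Hence $\Gamma\preceq\Lambda(\mathcal S)$, and (4.8) gives $E_{\rm Dir}(C_{\mathcal S})\le E_0$. This proves (4.9).

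The link between plane partitions and extremal Kronecker components is known [19]. The ground state prescription of Ref. [1] corresponds to a single line of cells, and in general gives only an upper bound. The closed-shell constructions of Ref. [5] use cones of the above kind. Equation (4.9) covers open shells as well, and shows that the minimum over the cones is exact at every coupling.

### F. Convex potentials

Suppose now that $V$ is convex and $V(x)\ge|x|^2$. Suppose also that $\sqrt V$ has Lipschitz constant $L$, with $V(0)\le L^2$. An example is $1+|x|^2+g\sum_{a}\sum_{i<j}|x_i^a-x_j^a|$ with $g\geq0$.

*For fixed $d$ and $q$, the energy $E_0$ can be found within $\epsilon\le1$, with probability at least $3/4$, using $e^{O(\sqrt n)}\operatorname{poly}(L/\epsilon)$ real arithmetic operations and evaluations of $V$.*

There are $e^{O(\sqrt n)}$ sectors, and (4.4) identifies those that occur. It therefore suffices to compute each $E=E_{\rm Dir}(C_\Lambda)$ in polynomial time. We do this with standard tools of log-concave integration.

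Since $V\le2L^2(1+|x|^2)$, the trial function $\Delta_\Lambda e^{-L|x|^2}$ gives $E\le E_*:=Ldn^2+2L^2$.

*The time step.* Let $S=e^{-\tau V/2}e^{\tau\Delta/2}e^{-\tau V/2}$, and let $\vartheta$ be its largest eigenvalue on $\mathcal A_\Lambda$. With $\eta=\sup_{s\le\tau}|B_s-x|$, we have

$$
|V(B_s)-V(x)|\le2L\eta\sqrt{V(x)}+L^2\eta^2 .
$$

The Feynman–Kac exponents of $e^{-\tau H}$ and $S$ differ by at most $3\tau/2$ times the right-hand side. Doob's inequality gives $\mathbb E\eta^2\le4N\tau$. Applying the Cauchy–Schwarz inequality in $x$ at fixed increments, we obtain for $\|\phi\|=1$

$$
|\langle\phi,(e^{-\tau H}-S)\phi\rangle|\le6L\sqrt N\,\tau^{3/2}\|\sqrt V\phi\|+6L^2N\tau^2.\tag{4.10}
$$

Let $\delta$ be this bound when $\|\sqrt V\phi\|^2=8E_*$. Choose an inverse-polynomial $\tau$ such that $\tau E_*\le1/8$ and $\delta\le\tau\epsilon/6$.

The ground state of $H$ in $\mathcal A_\Lambda$ has $\|\sqrt V\phi\|^2\le E_*$. Hence $\vartheta\ge e^{-\tau E}-\delta\ge1-2\tau E_*$.

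The top eigenvector of $S$ satisfies $\|e^{\tau V/2}\phi\|\le1/\vartheta$, so

$$
1+\tau\|\sqrt V\phi\|^2\le\vartheta^{-2}\le1+8\tau E_* .
$$

Equation (4.10) then gives $\vartheta\le e^{-\tau E}+\delta$. Together, the two bounds imply $|\tau^{-1}\ln\vartheta+E|\le\epsilon/3$.

*The trace.* Let $\mathcal I$ be the trace of $S^M$ on $\mathcal A_\Lambda$. Since $S\ge0$ and $\operatorname{Tr}S\le(2\tau^2)^{-N/2}$,

$$
0\le\ln\mathcal I-M\ln\vartheta\le N\ln(1/\tau)+1 .
$$

Choose a polynomial $M$ with $M\tau\epsilon\ge2[N\ln(1/\tau)+4]$. An estimate of $\mathcal I$ within a factor 12 then determines $E$ within $\epsilon$.

*The integral.* We have $\mathcal I=\int F(\mathbf x)\,d\mathbf x$, where

$$
F(\mathbf x)=\prod_{j=1}^Me^{-\tau V(x_j)}\,p_\tau^{C}(x_j,x_{j+1}),\qquad \mathbf x\in C_\Lambda^M,
$$

and $F=0$ elsewhere. The free Dirichlet kernel $p^C_\tau$ of the cone is a product of Karlin–McGregor determinants, so it can be evaluated in polynomial time. The Dirichlet heat kernel of a convex domain is jointly log-concave in its two arguments [20]. Hence $F$ is log-concave.

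There is a polynomially bounded $b$ such that $\ln F\le b-\tau|\mathbf x|^2$ everywhere, and $\ln F\ge-b$ on a known cube. For the lower bound, choose a point of the cone with coordinates in $\{1,\dots,n\}$, and keep every $x_j$ within $1/8$ of it in each coordinate. A Brownian bridge between two such points leaves the cone with probability at most $2Ne^{-1/(8\tau)}\le1/2$.

The region $\ln F<-c$ contributes at most $e^{-c/2}\int\sqrt F$ to $\mathcal I$. For a polynomially bounded integer $c\ge\max(b,2)$, this is at most $\mathcal I/2$. Put $k=c^2$, and consider the convex body

$$
\{(\mathbf x,\mathbf y)\in\mathbb R^{NM}\times\mathbb R^k:\ 2\|\mathbf y\|_\infty\le1+k^{-1}\ln F(\mathbf x)\}.
$$

Its volume is $\int(1+k^{-1}\ln F)_+^k\,d\mathbf x$. The integrand is at most $F$, and it is at least $F/e$ where $|\ln F|\le c$. The volume therefore lies between $\mathcal I/(2e)$ and $\mathcal I$.

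The body contains a known cube of side $1/4$ and lies in a ball of polynomial radius. Given such bounds and a membership test, the algorithm of Dyer, Frieze and Kannan [21] finds the volume within a factor 2 in randomized polynomial time. Taking the median of $O(\sqrt n)$ runs makes all sectors succeed simultaneously with probability at least $3/4$. This completes the proof.

## V. DISCUSSION AND CONCLUSIONS

Reflection and absorption are the cases $r=1$ and $r=-1$ of the single collision rule (3.4). The remaining values of $r$ supply the components that the original many-body diffusion formalism omitted. They are needed for the thermodynamics of three or more particles of equal spin in more than one dimension.

The result has three limitations.

- The Coulomb potential is not separately symmetric. The bound of Sec. IV D concerns bounded perturbations and deteriorates rapidly with $n$, so it does not solve the general sign problem.
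- Nonnegative weights do not guarantee rapid equilibration. We have proved a total running time only for the ground state of convex potentials.
- In three dimensions the multiplicities are obtained by a subexponential precomputation. Deciding whether a Kronecker coefficient vanishes is NP-hard [22]. For spinless particles in two dimensions no precomputation is needed.

In summary, the ordered domain, enlarged by one standard tableau for each axis, is a complete state space for identical particles. On it, every separately symmetric potential has a Feynman–Kac representation with nonnegative weights, and this is exactly the class of potentials for which the sectors decouple.
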